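# Basin boundaries of positive area for the libration points in the planar Copenhagen problem with a repulsive Manev-type potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Newton–Raphson basins of convergence of the libration points in the Copenhagen problem with a quasi-homogeneous potential have been described as fractal on numerical evidence. We prove that their boundaries can have positive area. For infinitely many values of the Manev parameter there are exactly seven libration points, and a compact set of positive Lebesgue measure lies on the boundary of all seven basins. At these values the common boundary has Hausdorff dimension 2 and the uncertainty exponent is zero. We also determine the number of libration points for every admissible parameter, and we prove that all basins except the central one are bounded whenever the central point is non-degenerate. The proofs use no computer calculations.

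## 1. Introduction

The circular restricted three-body problem concerns a test particle in the field of two primaries on circular orbits. Its equal-mass case is known as the Copenhagen problem [1]. A classical modification, which goes back to Newton and is associated with Manev, replaces the potential $1/r$ by $1/r+e/r^2$. The added force is repulsive when $e<0$.

Fakis and Kalvouridis [2] studied the equilibria and zero-velocity curves of the Copenhagen problem with this potential. Suraj, Zotos, Kaur, Aggarwal and Mittal [3] computed the Newton–Raphson basins of the equilibria on grids of initial conditions. They observed that only the central basin is unbounded and that the basin boundaries look fractal. They used that word descriptively and computed no dimension.

Here we show that, for infinitely many $e$, the boundary common to all the basins has positive area. Consequently, the fraction of initial conditions with an unpredictable outcome does not tend to zero as the precision improves. To our knowledge, this has not previously been proved for the Newton–Raphson basins of any restricted $N$-body problem.

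Section 2 presents the model and counts the libration points. Section 3 states the main theorem and proves it in five steps. Section 4 collects the conclusions and their limitations.

## 2. Description of the mathematical model

In the synodic frame the primaries are $P_1=(\frac12,0)$ and $P_2=(-\frac12,0)$. For $q=(x,y)$, put $q_i=q-P_i$ and $r_i=|q_i|$. The effective potential is [2, 3]
$$\Omega=\frac{x^2+y^2}{2}+\frac1{2+4e}\sum_{i=1}^2\Big(\frac1{r_i}+\frac e{r_i^2}\Big),\qquad e>-\tfrac12 .$$
Its critical points are the libration points. Set $k=-2e<1$. Up to an additive constant, $2(1-k)\Omega$ equals
$$V=\varphi(r_1)+\varphi(r_2),\qquad \varphi(r)=\frac{(1-k)r^2}2+\frac1r-\frac k{2r^2}.$$
Define
$$a(r)=\frac{\varphi'(r)}r=\frac{(r-1)\,[(1-k)(r+r^2+r^3)-k]}{r^4},\qquad D(r)=\frac{a'(r)}r=\frac{3r-4k}{r^6}.$$
With $a_i=a(r_i)$, $D_i=D(r_i)$ and $A=a_1+a_2$, the gradient and Hessian are
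$$\nabla V=a_1q_1+a_2q_2,\qquad H=A\,\mathrm{Id}+D_1q_1q_1^{T}+D_2q_2q_2^{T}.\tag{1}$$
For $0<k<1$, let $\rho>0$ solve $\rho+\rho^2+\rho^3=k/(1-k)$.

On the $x$-axis, put $F(x)=V_x(x,0)$ and $g(x)=V_{yy}(x,0)$. For $x>\frac12$, write $S_m=(x-\frac12)^{-m}+(x+\frac12)^{-m}$ and $\lambda=S_4/S_5$. Then
$$\begin{aligned}F&=2(1-k)x-S_2+kS_3,& g&=2(1-k)-S_3+kS_4,\\ F'&=2(1-k)+2S_3-3kS_4,& g'&=(3\lambda-4k)S_5,\\ F''&=6(2k-\lambda)S_5,& g''&=20kS_6-12S_5.\end{aligned}\tag{2}$$
The Cauchy–Schwarz inequality gives $S_4S_6\ge S_5^2$. Hence $\lambda'=5S_4S_6/S_5^2-4\ge1$, and $\lambda$ increases from $0$ to $\infty$. We use the following values, each correct to within $10^{-4}$.

| $x$ | $S_2$ | $S_3$ | $S_4$ | $S_5$ |
|---|---|---|---|---|
| 1.02 | 4.1311 | 7.3967 | 13.8642 | 26.4249 |
| 1.03 | 3.9872 | 6.9962 | 12.8560 | 24.0315 |
| 1.268 | 2.0153 | 2.3885 | 2.9768 | 3.8007 |

The next statement is the exact form of the numerical count in [3].

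**Proposition 1.** *There are $e_*\in(-0.1955,-0.195)$ and $e_{**}\in(-\frac7{15},-\frac38)$ such that the number of libration points is*

- *three when $e=-\frac38$;*
- *five when $e\ge0$;*
- *seven when $e\in[-\frac7{30},e_*)$;*
- *nine when $e\in(-\frac12,-\frac7{15}]\cup(e_{**},-\frac38)\cup(-\frac38,-\frac7{30})\cup\{e_*\}$;*
- *eleven when $e\in\{e_{**}\}\cup(e_*,-\frac{17}{98}]$;*
- *thirteen when $e\in(-\frac7{15},e_{**})\cup(-\frac{17}{98},0)$.*

*Proof.* Off the $x$-axis, $q_1$ and $q_2$ are independent, so the equations are $a_1=a_2=0$. The pair $(r_1,r_2)=(1,1)$ always gives two points. For $0<k<1$ and $\rho\neq1$, that is $k\ne\frac34$, the triangle inequality gives further solutions:

- The pairs $(1,\rho)$ and $(\rho,1)$ give four points exactly when $\rho<2$, that is $k<\frac{14}{15}$.
- The pair $(\rho,\rho)$ gives two points exactly when $\rho>\frac12$, that is $k>\frac7{15}$.

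Between the primaries, with $z=\frac14-x^2$, we have $F=2xz^{-3}[z^3+z-k(z^3+1-z)]$. The ratio $(z^3+z)/(z^3+1-z)$ increases from $0$ to $\frac{17}{49}$ on $(0,\frac14)$. So, besides the origin, there is one symmetric pair exactly when $0<k<\frac{17}{49}$.

Now let $x>\frac12$. For $k\le0$, $F$ increases from $-\infty$ to $\infty$ and has one zero. For $0<k<1$, $F''$ has a single zero $c=c(k)$, where it changes from positive to negative. Since $F'$ tends to $-\infty$ at $\frac12$ and to $2(1-k)$ at infinity, it has a single zero $x_\infty<c$. Also $F\to+\infty$ at both ends. Thus $F$ has two, one or no zeros according as $\mu(k)=\min F$ is negative, zero or positive.

The function $\mu$ is concave, being a minimum of affine functions of $k$. For $k\in[0.39,0.391]$ the table gives $1.02<x_\infty<1.03<c$. Moreover:

- At $k=0.39$ we have $F(1.02)<-0.001$, so $\mu<0$.
- At $k=0.391$ we have $F(1.03)>0.0025$ and $F'(1.03)<0.14$, so $\mu>0$ by convexity of $F$ on $[1.02,1.03]$.
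- At $k=\frac34$ we have $a(r)>0$ for $r\ne1$, so $\mu>0$.
- At $k=\frac{14}{15}$ we have $F(\frac32)=0\ne F'(\frac32)$, so $\mu<0$.

Hence $\mu$ has exactly two zeros, $k_*\in(0.39,0.391)$ and $k_{**}\in(\frac34,\frac{14}{15})$, and is positive only between them. Put $e_*=-k_*/2$ and $e_{**}=-k_{**}/2$, and add the counts. ∎

When there are seven points we keep the labels of [3]. The origin is $L_4$, the points $(0,\pm\sqrt3/2)$ are $L_{8,9}$, and the four points with $\{r_1,r_2\}=\{\rho,1\}$ are $L_{10},\dots,L_{13}$.

## 3. Newton–Raphson basins of convergence

The Newton–Raphson scheme iterates the map
$$N(q)=q-H(q)^{-1}\nabla V(q),$$
which is the same for $V$ and $\Omega$. The basin $\mathcal B(L)$ is the set of points whose iterates are all defined and converge to $L$. If $\det H(L)\neq0$, it is an open neighbourhood of $L$.

In related restricted problems, fractality has been quantified numerically through fractal dimensions and basin entropy (e.g. [4, 5]). De Leo [6] surveys the theory of Newton maps and notes how little is known in the real plane. For complex polynomials, attracting cycles can produce open sets of non-converging points [7]. Basin boundaries of positive area also occur there, by combining [8] and [9]. Those arguments need holomorphic dynamics in one variable and do not apply to $N$.

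We first confirm the observation of [3] on the extent of the basins.

**Proposition 2.** *If $e\notin\{-\frac{17}{98},-\frac7{30}\}$, then $\mathcal B(L_4)$ contains the exterior of a disc. All other basins are therefore bounded.*

*Proof.* The matrix $H(0)=\operatorname{diag}(34-98k,\,30k-14)$ is invertible. At infinity, $H\to2(1-k)\mathrm{Id}$ and $Hq-\nabla V=O(|q|^{-2})$. Hence $N(q)\to0$. ∎

Our main result is the following.

**Theorem.** *There are constants $C_1,C_2>0$ and, for every sufficiently large odd integer $j$, a parameter*
$$e_j=e_*-(C_1+o(1))\,4^{-j}$$
*at which there are exactly seven libration points and*
$$\operatorname{area}\Big(\bigcap_{L}\partial\mathcal B(L)\Big)\ge C_2\,4^{-j}>0 .$$
*The intersection runs over all seven points. It contains a compact nowhere dense set $K_j$ of area at least $C_24^{-j}$, on which the scheme is defined forever and converges to no libration point.*

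We shall find a return map close to $(X,U)\mapsto(2-X^2+U,0)$, where $U$ is proportional to $y^2$. A set of positive area never leaves a strip around $[-2,2]$. Because of the sign of the term $+U$, however, every orbit that hits $X=0$ off the axis does leave. The departing orbits reach all seven basins.

Several ingredients are classical: the angle-doubling form of Newton's method for a quadratic, Koenigs' limit, and the rescaling of return maps to the quadratic family [10]. Sets of positive measure attracted to a chaotic set in an invariant subspace are the subject of the theory of riddled basins [11]. There the holes are usually created by a transversely unstable periodic orbit [12]. Our return map contracts uniformly in the transverse direction, and the holes come from its fold.

From now on $k\in[0.39,0.391]$, so that $0.406<\rho<0.408$. The symbol $\asymp$ means that moduli are comparable up to uniform constants.

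### 3.1. Step I: the scheme near the $x$-axis

The potential is analytic in $(x,u)$, where $u=y^2$, and $V=V(x,0)+\frac12g(x)u+O(u^2)$. Where $gg'\neq0$, Cramer's rule gives the next iterate as
$$x^+=x-\frac{F+O(u)}{F'+O(u)},\qquad y^+=y\,\frac{g'}{g}\,\frac{F+O(u)}{F'+O(u)}.\tag{3}$$
Each $O(u)$ is $u$ times an analytic function of $(x,u,k)$, so (3) also holds in a complex neighbourhood.

Put $d=F/F'$ and $n(x)=x-d$. Then $n'=FF''/F'^2$. Keeping the first-order terms in $u$ gives
$$x^+=x-\frac{F-\frac12g'u+O(u^2)}{F'+(\frac12g''-g'^2/g)u+O(u^2)}=n(x)+\beta(x)u+O(u^2),$$
where
$$\beta=\frac{g'+d\,g''-2d\,g'^2/g}{2F'}.$$
At $k=k_*$, write $x_*=x_\infty$ for the double zero of $F$, and put $c_*=c(k_*)$.

**Lemma 1.** *We have $c<1.268$, and $g<0<g'$ on $[1.02,1.268]$. At $k=k_*$, the $n$-orbit of $c_*$ decreases to $x_*$, $n''(c_*)<0$, and $\beta>0$ on $(x_*,c_*]$.*

*Proof.* The table gives $\lambda(1.268)>0.783>2k$, $\lambda(1.02)>0.524>4k/3$ and $g(1.268)<-0.006$. The first assertion follows from (2).

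At $k=k_*$, strict convexity gives $0<d<x-x_*<\frac14$ on $(x_*,c_*]$. So the orbit decreases to $x_*$. Also $n''(c_*)=FF'''/F'^2<0$, because $\lambda'>0$. Finally, $S_6\ge S_5/\lambda$ yields
$$g'+\tfrac14g''\ge S_5\big(3\lambda+5k/\lambda-4k-3\big)\ge S_5\big(2\sqrt{15k}-4k-3\big)>0 .$$
Together with $g'>0$, this gives $g'+dg''>0$. Since $g<0<F'$, we obtain $\beta>0$. ∎

### 3.2. Step II: the return map

For $k$ slightly larger than $k_*$, the Weierstrass preparation theorem gives, near $x_*$,
$$F=(\xi^2+w^2)E(x,k),\qquad \xi=x-\hat x(k),\qquad E>0 .$$
Here $\hat x$ and $w^2$ are analytic in $k$. Since $\partial_kF=S_3-2x>0$ at $x_*$, we have $k-k_*\sim Cw^2$ with $C>0$. We use $w\ge0$ as the parameter.

**Lemma 2.** *There are constants $b_1,b_2,t_0,\varepsilon_0>0$ and parameters $w=w_j\sim t_02^{-j}$ with the following properties for large $j$. In the coordinates*
$$x=c+wX/b_1,\qquad u=w^2U/(b_1b_2),$$
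*the map $N^{j+1}$ has the form $R(X,U)=(R_1(X,U),\,U\,Q(X,U))$, and:*

*(a) $R_1$ and $Q$ are holomorphic, with $R_1\to2-X^2+U$ and $Q\to0$ uniformly on bounded subsets of $\mathbb C^2$ as $j\to\infty$.*

*(b) The map $f=R_1(\cdot,0)$ has $f'(0)=0$. Its critical value $v=f(0)$ and its fixed point $p$ near $-2$ satisfy $f(v)=p$.*

*(c) On $[-3,3]\times[0,1]$, the map $N^{j+1}$ multiplies $y$ by a non-zero factor of sign $(-1)^j$.*

*(d) Let $\bar x$ correspond to $X=p$. On $[c-\varepsilon_0,\bar x)$, the map $n^{j+1}$ is increasing and moves every point to the left. The iterates of order $0,\dots,j$ lie in $[1.02,1.268]\setminus\{x_\infty\}$, and $n^{j+1}(c-\varepsilon_0)=x_*+O(w)$.*

*Proof.* **The approach to $x_*$.** Write $\xi=w\cot(w\Theta)$, which means $\xi=1/\Theta$ when $w=0$. For a large constant $T$, consider the complex domain
$$\mathcal A_w=\{T\le|\Theta|\le1/w,\ |u|\le|\Theta|^{-3}\}.$$
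There $\xi\asymp\Theta^{-1}$ and $\xi^2+w^2\asymp\Theta^{-2}$. By (3),
$$\xi^+=\xi-\frac{\xi^2+w^2}{2\xi}+O(\Theta^{-2})=w\cot(2w\Theta)+O(\Theta^{-2}).$$
The function $w\cot(w\,\cdot)$ is univalent on the disc of radius $|\Theta|/2$ about $2\Theta$, and its derivative at the centre is $\asymp\Theta^{-2}$. By Koebe's theorem, $N$ is therefore represented on $\mathcal A_w$ by a holomorphic map with
$$\Theta^+=2\Theta+O(1),\qquad u^+\asymp u\,\Theta^{-2},\tag{4}$$
uniformly in $w$. For large $T$, an orbit can leave $\mathcal A_w$ only by reaching $|\Theta|>1/w$.

By Lemma 1, a fixed iterate of $N$ maps a complex neighbourhood $\mathcal U$ of $(c_*,0)$ into $\mathcal A_w$, for all small $w$. Subscripts will denote iterates. By (4), $2^{-i}\Theta_i$ changes by $O(2^{-i})$ at step $i$. At $w=0$ it therefore converges uniformly on $\mathcal U$, and the limit does not vanish if $T$ is large. Thus
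$$\psi=\lim_{i\to\infty}2^i\xi_i$$
is holomorphic and non-zero on $\mathcal U$, with $\psi(c_*,0)>0$.

Put $t_0=\frac\pi2\psi(c_*,0)$ and $w=2^{-j}t$. Restrict $t$ to a small interval about $t_0$, and shrink $\mathcal U$, so that $|t/\psi-\pi/2|<0.1$. At any fixed time $i_1$, the quantity $2^{-i_1}\Theta_{i_1}$ is continuous in $w$ at $w=0$. Its later changes total $O(2^{-i_1})$. For large $j$, induction then gives $|w\Theta_i|<1$ for all $i<j$, and
$$\Phi:=\xi_j/w=\cot(t/\psi)+o(1),\qquad u_j=u\cdot O(w^{10}),\tag{5}$$
uniformly on $\mathcal U$ and in $t$. The second estimate holds because the factors in (4) are $O(4^{-i})$.

**The signs.** Along the orbit $x_i$ of $c_*$ at $w=0$, we have $0<2n'(x_i)=1+O(2^{-i})$ for $i\ge1$. So $\Pi=\prod_{i\ge1}2n'(x_i)$ is finite and positive. Also $\partial_ux_1=\beta(c_*)$, and Lemma 1 gives
$$\partial_ux_{i+1}=n'(x_i)\,\partial_ux_i+\beta(x_i)\,\partial_uu_i\ge n'(x_i)\,\partial_ux_i .$$
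Hence, at $(c_*,0)$,
$$\psi_x=0,\qquad\psi_{xx}=2\Pi\,n''(c_*)<0,\qquad\psi_u\ge2\Pi\,\beta(c_*)>0 .$$
Since $n'(c)=0$, we have $\Phi_x(c,0)=0$. As $j\to\infty$ and $t\to t_0$, (5) shows that $-\frac12\Phi_{xx}(c,0)$ and $\Phi_u(c,0)$ tend to positive limits $\hat b_1$ and $\hat b_2$.

**The return.** Write $\xi_j=w^2\eta$, so that $\eta=\Phi/w$. Put $b_0=(E_x/E)(x_*,k_*)$. On the axis,
$$\xi_{j+1}=w^2\eta-\frac{1+w^2\eta^2}{2\eta+(1+w^2\eta^2)E_x/E}\ \longrightarrow\ M(\eta):=-\frac1{2\eta+b_0}.\tag{6}$$
Choose $\eta_0<-b_0/2$ with $M(\eta_0)=c_*-x_*$. The convergence in (6) is uniform on a complex neighbourhood of $\eta_0$. There, by (3) and (5), the effect of $u_j$ is $O(w^8)$ and $u_{j+1}/u_j$ is bounded.

Set $b_i=M'(\eta_0)\hat b_i>0$ and $\alpha=b_1(n^{j+1}(c)-c)/w$. By (5), the continuous function $\eta_c(t)=\Phi(c,0)/w$ takes large values of opposite signs at the ends of the $t$-interval. So there is a subinterval on which $\eta_c$ is near $\eta_0$ and $\alpha$ traverses $[1.9,2.1]$. On these subintervals $t\to t_0$ and $\eta_c\to\eta_0$. Taylor expansion of $\Phi$ and of (6) gives
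$$R_1=\alpha-X^2+U+o(1),\qquad Q=o(1)$$
on bounded complex sets.

It follows that $f(f(0))-p=\alpha-\alpha^2+\frac12(1+\sqrt{1+4\alpha})+o(1)$. The leading term vanishes on $[1.9,2.1]$ only at $\alpha=2$, where it changes sign. The intermediate value theorem supplies $w_j$ satisfying (a) and (b).

In (3), the factor $y^+/y$ has the sign of $-F'$ at every step, because the $O(u)$ terms are small compared with $F$ and $F'$. We have $F'>0$ in the first $j$ steps and $F'<0$ in the last. This proves (c).

For (d), take $\varepsilon_0$ small. On $[c-\varepsilon_0,c]$ the function $\Phi(\cdot,0)$ is increasing, and
$$-1/w\le\eta\le\eta_c-\hat b_1(c-x)^2/(2w).$$
On this range of $\eta$ we have $F'<0$ and $n'>0$, and (6) equals $M(\eta)+O(w)$ uniformly. Thus $n^{j+1}$ is increasing and $n^{j+1}(c-\varepsilon_0)=x_*+O(w)$. Moreover,
$$n^{j+1}(x)\le c+Cw-C^{-1}\min\{(c-x)^2/w,\,1\},$$
with $C$ independent of $j$ and $\varepsilon_0$. If $\varepsilon_0<1/(2C)$ and $C'$ is large, the right side is less than $x$ for $C'w\le c-x\le\varepsilon_0$. On the remaining bounded range of $X<p$, the inequality $f(X)<X$ follows from (a). ∎

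### 3.3. Step III: a non-converging set of positive area

Take $j$ large and odd, and $w=w_j$. In this step and the next, $o(1)$ refers to $j\to\infty$. Let $\kappa=o(1)$ be the $C^1$ norm of $Q$ on $[-3,3]\times[0,1]$, and put $Z(X)=(X-p)(v-X)$.

The function $f-p$ vanishes at $p$ and $v$, and $v-f$ has a double zero at $0$. Lemma 2(a) therefore gives, on $[-3,3]$,
$$Z(f(X))=X^2Z(X)(1+o(1)),\quad f'(X)=-2X(1+o(1)),\quad X^2+Z(X)=4+o(1).\tag{7}$$
We measure *$Z$-length* on $[p,v]$ by $\|dX\|=|dX|/\sqrt{Z(X)}$. The whole interval has $Z$-length $\pi$, and $f$ expands this metric by $2+o(1)$.

Let $\delta_i=4^{-i}/20$, and let $\gamma>0$ be a small absolute constant. Consider initial points with
$$|X_0|\le1,\qquad\tfrac12\gamma\delta_0^2\le U_0\le\gamma\delta_0^2,$$
and write $(X_i,U_i)$ for their $R$-orbits. Call such a point *$\ell$-good* if $|X_i|\ge\delta_i$ for all $i<\ell$. Let $K_j$ be the compact set of those with $|X_0|\le\frac12$ and $|X_i|\ge2\delta_i$ for all $i$. We regard it as a subset of the half-plane $y>0$.

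**Lemma 3.** *The area of $K_j$ is at least $C_24^{-j}$, for a constant $C_2>0$.*

*Proof.* Fix $U_0$ and vary $X_0$. We claim that at an $\ell$-good point, for $i\le\ell$,
$$Z(X_i)\ge\delta_i^2,\qquad U_i\le\kappa^iU_0\le\gamma\delta_i^2,\qquad|dU_i|\le\gamma\delta_i^2\|dX_i\|,\tag{8}$$
and that $\|dX_{i+1}\|\ge\frac32\|dX_i\|$ for $i<\ell$.

The bounds (8) hold at $i=0$. Assume them at some $i<\ell$. By (7),
$$Z(f(X_i))\ge1.8\min\{X_i^2,Z(X_i)\}\ge1.8\,\delta_i^2 .$$
Since $X_{i+1}=f(X_i)+O(U_i)$, it follows that $Z(X_{i+1})=Z(f(X_i))(1+O(\gamma))$. Next, $|dU_i|\le\gamma\delta_i|dX_i|$ and $|f'(X_i)|\ge\delta_i$, so
$$dX_{i+1}=f'(X_i)(1+O(\gamma))\,dX_i .$$
Hence $\|dX_{i+1}\|/\|dX_i\|=2+O(\gamma)+o(1)\ge\frac32$. Finally,
$$|dU_{i+1}|\le2\kappa|dU_i|+\kappa U_i|dX_i|\le5\kappa\gamma\delta_i^2\|dX_i\| .$$
This completes the induction for small $\kappa$.

Consequently the $\ell$-good points on the line form at most $2^\ell$ intervals. On each, $X_\ell$ is monotone and expands $Z$-length by at least $(3/2)^\ell$. A point that first violates $|X_i|\ge2\delta_i$ at time $\ell$ is $\ell$-good, and $(-2\delta_\ell,2\delta_\ell)$ has $Z$-length at most $2.1\,\delta_\ell$. The total $Z$-length removed is therefore at most
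$$\sum_{\ell\ge0}(4/3)^\ell\cdot2.1\,\delta_\ell<0.16 .$$
The interval $[-\frac12,\frac12]$ has $Z$-length greater than $0.49$, and $\sqrt Z>1.9$ on it. So $K_j$ meets each of the horizontal lines in a set of $X$-measure greater than $\frac12$. Both $x$ and $y$ are scaled by $w\asymp2^{-j}$, and Fubini's theorem gives the result. ∎

The orbits of $K_j$ return near $(c,0)$ every $j+1$ steps. They therefore converge to no libration point.

### 3.4. Step IV: the escape of neighbouring points

We say that an open set $O$ *shadows* an open interval $J$ of the $x$-axis if the following holds. For every $[x',x'']\subset J$, every $\varepsilon>0$ and each choice of sign, some iterate of $N$ maps a path in $O$ to a path in
$$\{x'\le x\le x'',\ 0<\pm y<\varepsilon\}$$
that joins $x=x'$ to $x=x''$.

Suppose that $J\subset[1.02,1.268]\setminus\{x_\infty\}$ is shadowed and that $n$ is monotone on $J$. Then $n(J)$ is shadowed, by (3) and Lemma 1.

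**Lemma 4.** *Every neighbourhood $O$ of a point of $K_j$ shadows $(-1,1)$.*

*Proof.* **Some nearby orbit hits $X=0$.** Let $I_\ell$ be the horizontal interval of $\ell$-good points that contains the given point. Its $Z$-length is at most $\pi(2/3)^\ell$. For large $\ell$ it lies in $O$, and each endpoint has $|X_i|=\delta_i$ for some $i<\ell$. The given point has $|X_i|\ge2\delta_i$, so $X_\ell(I_\ell)$ has $Z$-length at least $\delta_\ell/3$.

The intervals of monotonicity of $f^{3\ell}$ in $[p,v]$ have $Z$-length at most $\pi(1.9)^{-3\ell}$, and each is mapped onto $[p,v]$. For large $\ell$, the interval $X_\ell(I_\ell)$ contains one of them. During the next $3\ell$ steps, the $R$-orbits differ from the corresponding $f$-orbits by $O(8^{3\ell}\kappa^\ell)$. This tends to zero as $\ell\to\infty$ once $\kappa<8^{-3}$. So some point of $I_\ell$ has $X_{4\ell}=0$. By Lemma 2(c), it has $U_{4\ell}>0$.

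**That orbit escapes.** From $(0,U)$ with $U>0$ small, the next abscissa is $v+U(1+o(1))$. The one after that is less than $p-3U$. The orbit is then in the region $p-X>U$. While $X\ge-3$, it stays in this region and $p-X$ at least doubles at each step. So it reaches $X<-3$.

Parametrize the segment from the given point to this escaping point. Orbits leave $[-3,3]$ only on the left, and $R_1(-3,U)<-3$. Hence, for every large $i$, there is a first parameter at which $X_i=-3$, and these parameters decrease with $i$. The image under $R^i$ of the corresponding initial piece joins $X\ge p$ to $X=-3$, with $0<U\le\kappa^i$. Since $j$ is odd, these paths lie alternately above and below the axis. Thus $O$ shadows the interval $-3<X<p$.

**The shadowed interval grows.** By Lemma 2(d), repeated application of $n^{j+1}$ shows that $O$ shadows $(c-\varepsilon_0,\bar x)$. One more application shows that it shadows an interval $(x_*+O(w),\bar x)$. For small $w$, this contains $(n^3(c),n(c))$.

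The map $n:(x_\infty,c)\to(-\infty,n(c))$ is an increasing bijection with $n(x)<x$. The successive preimages $x_\infty=\zeta_0<\zeta_1<\cdots$ cannot accumulate, since a limit would be a fixed point. Let $\zeta_i$ be the last one below $n(c)$. Then $(\zeta_{i-1},\zeta_i)\subset(n^3(c),n(c))$, and $n^i$ maps this interval onto $(-\infty,x_\infty)\supset(-1,1)$. ∎

### 3.5. Step V: reaching the seven basins

The first lemma uses a point of the axis that $N$ blows up to a line. It is a focal point in the terminology of [13].

**Lemma 5.** *For small $\varepsilon$, every path that crosses $\{0.09\le x\le0.13,\ 0<|y|<\varepsilon\}$ from left to right meets both $\mathcal B(L_8)$ and $\mathcal B(L_9)$.*

*Proof.* We first show that the discs of radius $0.1$ about $L_{8,9}$ lie in the respective basins. The least eigenvalue of $H(L_{8,9})$ is $(3-4k)/2\ge0.718$. The third derivative of $\varphi(r)$ along a unit vector at angle $\theta$ to the radius is
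$$\varphi'''\cos^3\theta+3a'\cos\theta\sin^2\theta .$$
On $[0.9,1.1]$ we have $-1.4<\varphi'''=6(2k-r)/r^5<0$ and $0<a'<1.94$. The two terms have opposite signs, and each has modulus below $2.25$. The norm of a symmetric trilinear form on Euclidean space is attained on the diagonal, so $H$ is $4.5$-Lipschitz on the discs. An error $\epsilon\le0.1$ is therefore followed by an error at most
$$\frac{4.5\,\epsilon^2}{2(0.718-4.5\,\epsilon)}\le0.85\,\epsilon .$$

Between the primaries, $g=a(\frac12-x)+a(\frac12+x)$. We have
$$a(0.4)<0.26,\qquad a(0.38)>1.08,\qquad-1.02<a(0.6)<a(0.62)<-0.94 .$$
So $g$ has a zero $z_0\in(0.1,0.12)$, and $g'(z_0)=a'(r_2)-a'(r_1)>0$. At this zero, (1) gives $F=a_2\in(-1.02,-0.94)$ and $F'=D_1r_1^2+D_2r_2^2$. The function $r^2D(r)$ increases on $(0,0.69)$, and evaluation at the endpoints gives $-19<F'<-12$. Hence $0<n(z_0)<0.08$.

Take a subpath that crosses a short fixed interval about $z_0$, and write $s=N(q)-q$. Then
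$$\det H=F'g+O(y^2),\qquad s_y=\frac{y\,(g'F-F'g+O(y^2))}{\det H}.$$
The numerator has a fixed sign and does not vanish. At the two ends, $\det H$ has opposite signs and $s_y$ is small. Moving inwards from the two ends to the first zeros of $\det H$, we find that $s_y$ tends to $+\infty$ from one end and to $-\infty$ from the other.

So $y^+$ takes both values $\pm\sqrt3/2$. At those points the first row of $Hs=-\nabla V$ gives $x^+=n(x)+O(y)$. Their images therefore lie in the two discs. ∎

**Lemma 6.** *For small $\varepsilon$, every path that crosses $\{0.2\le x\le0.7,\ 0<y<\varepsilon\}$ from left to right meets the basin of the libration point $L$ with $r_1=\rho$, $r_2=1$, $y>0$.*

*Proof.* Write $r=r_1$, $\omega=r^2/\rho^2$, $h=\frac12(\rho^2-r^2)$ and $\tilde h=\frac12(1-r_2^2)$. Consider the region
$$\mathcal T=\{y>0,\ h>0,\ 0\le\tilde h\le2h\}.$$
We shall prove that $N$ is defined on $\mathcal T$ and satisfies there:

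1. $0<h^+<h$;
2. $y^+>0$;
3. $\tilde h^+<0$ when $\tilde h=0$, and $\tilde h^+>2h^+$ when $\tilde h=2h$.

**Bounds on the coefficients.** We have $a_1=mh$, where
$$m(r)=\frac{2(1-k)(1+\rho+\rho^2-\rho^2r-\rho r^2-r^3)}{(\rho+r)\,r^4}.$$
Logarithmic differentiation gives $4\le-rm'/m\le5$ on $(0,\rho]$. Also $m(\rho)=|D(\rho)|>72$. Therefore
$$m\ge72/\omega^2,\qquad m(1+4h/r^2)\le-D_1\le m(1+5h/r^2).$$
Since $r_2^2\ge1-2\rho^2(1-\omega)$, Bernoulli's inequality gives $r_2^5\ge\omega$. Hence
$$0<D_2\le1.44/\omega\le m\omega/50\le mr^2/8 .$$
The function $D$ decreases on $[r_2,1]$, so $0\le-a_2\le D_2\tilde h\le2D_2h$. It follows that $0.96\,a_1\le A\le a_1$.

From $\frac12-x=\frac12r^2+\tilde h$ we obtain
$$G:=q_1\cdot q_2=\tfrac12r^2-\tilde h,\qquad|G|\le\rho^2,\qquad y^2\ge r^2-r(\tfrac12-x)\ge\tfrac34r^2-h .$$

**The Newton step.** By (1),
$$\chi:=-\det H=A\Gamma+|D_1|D_2y^2,\qquad\Gamma=|D_1|r^2-A-D_2r_2^2\ge m(\rho^2+h)-D_2>0 .$$
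So $N$ is defined. Put $s=N(q)-q$, $\sigma_i=q_i\cdot s$ and $W_i=q_i\cdot\nabla V$. Then
$$W_1=a_1r^2+a_2G\ge Ar^2,\qquad W_2=a_1G+a_2r_2^2\le\tfrac12Ar^2,$$
$$\chi\sigma_1=AW_1+a_1D_2y^2,\qquad\chi\sigma_2=AW_2+a_2D_1y^2,$$
$$h^+=h-\sigma_1-\tfrac12|s|^2,\qquad\tilde h^+=\tilde h-\sigma_2-\tfrac12|s|^2 .$$

**Property 1.** We have $\sigma_1\ge A^2r^2/\chi>0$, so $h^+<h$. For the other inequality, note that
$$W_1\le a_1r^2+4D_2h^2\le a_1r^2+0.08\,\omega ha_1,$$
$$\Gamma\omega h\ge a_1r^2+\omega h(a_1-D_2),\qquad|D_1|\omega h\ge a_1(1+2h/\rho^2).$$
These give
$$\chi(\omega h-\sigma_1)\ge A\omega h\Big(0.92\,a_1-D_2+\frac{2D_2y^2}{r^2}\Big)\ge A\omega h^2\Big(0.92\,m-\frac{2D_2}{r^2}\Big)>0 .$$
Thus $\sigma_1<\omega h$. Let $s_\perp$ be the component of $s$ perpendicular to $q_1$. Projecting $Hs=-\nabla V$ on that direction gives
$$\Big(A+\frac{D_2y^2}{r^2}\Big)|s_\perp|=\frac yr\,\Big|a_2+\frac{D_2G\sigma_1}{r^2}\Big|\le3D_2h .$$
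The coefficient on the left is at least $\frac34D_2$, so $|s_\perp|\le4h$. Hence $|s|^2\le h^2/\rho^2+16h^2<4h^2/\rho^2$, and
$$h^+>h-\omega h-2h^2/\rho^2=0 .$$

**Property 2.** The second row of $Hs=-\nabla V$ gives $Ay^+=y(|D_1|\sigma_1-D_2\sigma_2)$. Therefore
$$\chi\,y^+=y\,\big(|D_1|W_1-D_2W_2+|D_1|D_2y^2\big)>0 .$$

**Property 3.** If $\tilde h=0$, then $a_2=0$ and $G>0$. So $\sigma_2>0$ and $\tilde h^+<0$. If $\tilde h=2h$, then $\tilde h^+-2h^+\ge2\sigma_1-\sigma_2$, and
$$\chi(2\sigma_1-\sigma_2)\ge\tfrac32A^2r^2-10D_2mh^2\ge mh^2\,(1.38\,mr^2-10D_2)>0 .$$

**Conclusion.** Call a path in $\mathcal T$ from $\tilde h=2h$ to $\tilde h=0$ a *crossing*. The given path contains a crossing, because $h>0$ along it and $\tilde h/h$ passes from above $2$ to below $0$. By properties 1–3, the image of any crossing contains a crossing.

Nested compact subpaths now give a point whose whole orbit stays in $\mathcal T$. Along this orbit $h$ decreases. If its limit were positive, then $\sigma_1\ge A^2r^2/\chi$ would stay bounded away from zero, which is impossible. So $h\to0$ and $\tilde h\to0$, and the orbit converges to $L$. ∎

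**Proof of the Theorem.** Let $e_j$ correspond to $w_j$, with $j$ large and odd. Since $k-k_*\sim Cw^2$ and $w_j\sim t_02^{-j}$, it has the stated asymptotics. By Proposition 1 there are seven libration points. They are non-degenerate, by (1) and the formula for $H(0)$, so their basins are open.

Let $O$ be a neighbourhood of a point of $K_j$. By Lemma 4, its iterates contain paths that run along $[-0.7,0.7]$, arbitrarily close to the axis and on either side of it. These paths meet $\mathcal B(L_4)$, which is a neighbourhood of the origin. They meet $\mathcal B(L_8)$ and $\mathcal B(L_9)$ by Lemma 5. They meet the other four basins by Lemma 6 and the two reflection symmetries. Hence $O$ meets all seven basins.

No point of $K_j$ belongs to a basin, so $K_j\subset\bigcap_L\partial\mathcal B(L)$. The boundary of an open set is nowhere dense, and Lemma 3 gives the area bound. ∎

Call an initial condition *$\varepsilon$-uncertain* if the open disc of radius $\varepsilon$ about it meets more than one basin. The uncertainty exponent [14] is the limit, as $\varepsilon\to0$, of the logarithm of the area of these points divided by $\log\varepsilon$.

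**Corollary.** *At $e=e_j$, the common boundary of the seven basins has Hausdorff dimension $2$, and the uncertainty exponent is $0$. Moreover, for each $\varepsilon>0$ there is an open interval of parameters about $e_j$ on which the points whose $\varepsilon$-disc meets all seven basins have area at least $C_24^{-j}$.*

*Proof.* A planar set of positive area has dimension $2$. For $\varepsilon\le1$, the $\varepsilon$-uncertain set contains $K_j$ and, by Proposition 2, lies in a fixed disc. So the exponent is $0$.

For the last statement, cover $K_j$ by finitely many discs of radius $\varepsilon/2$ centred on it. In each disc choose one point of each basin. Convergence of these finitely many points to non-degenerate roots persists under a small change of $e$. ∎

## 4. Discussion and conclusions

We have studied analytically the Newton–Raphson basins of the Copenhagen problem with a repulsive Manev-type term. The results are as follows.

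- The number of libration points changes exactly at $e=0$, $-\frac{17}{98}$, $e_*$, $-\frac7{30}$, $-\frac38$, $e_{**}$ and $-\frac7{15}$.
- Apart possibly from the two parameters at which the origin is degenerate, the central basin contains a neighbourhood of infinity and all other basins are bounded.
- Along a sequence $e_j$ tending to $e_*$ from below, the seven basins have a common boundary of positive area. Its dimension is the largest possible, and the uncertainty exponent is zero.
- At these parameters the scheme fails on a nowhere dense set of positive area, every point of which can be approximated by initial conditions converging to any prescribed libration point.

The theorem concerns a countable set of parameters, and we give no explicit value of $j$ beyond which it holds. The sets $K_j$ are small, so a uniform grid may miss them. We do not claim that every boundary point belongs to all seven boundaries. It remains open whether boundaries of positive area occur for a set of parameters of positive measure.
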